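# Dirty Limit of the Eilenberger Equation in Bounded Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Usadel equation is the standard model of a dirty superconductor. Its derivation from the Eilenberger transport equation dates from 1970 and, to our knowledge, has remained formal.

We prove this limit in general (convex or non-convex) bounded $C^3$ domains, for matrix Green's functions and causal data of any size. Both boundary value problems are uniquely solvable, and the error is $O(\varepsilon^\gamma)$ for every $\gamma<1$ outside a boundary layer. Tunnel barriers and insulating walls give the Kupriyanov–Lukichev condition. Transparent contacts give a Dirichlet condition determined by a nonlinear Milne problem. We also treat the self-consistent gap equation.

The main estimate combines a nonlinear maximum principle with the Schwarz lemma, and needs no spectral assumption on the boundary layer.

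## 1. Introduction

In many superconducting films and junctions, the electron mean free path is far shorter than both the sample and the coherence length. Such devices are modelled by the Usadel equation, a nonlinear diffusion equation obtained by truncating a spherical harmonic expansion of the Eilenberger equation. The truncation fails near interfaces, which is where the boundary conditions have to be found.

We justify the limit together with its boundary conditions. Matrix identities, notation and standard tools are collected in the appendices.

### 1.1. Problem with Prescribed Potential

Let $\Omega\subset\mathbb R^3$ be a bounded $C^3$ domain, and let $\langle\cdot\rangle$ be the mean over $v\in\mathbb S^2$. The Green's function $g(x,v)$ is a square complex matrix of size $n_1+n_2$ satisfying
$$
\varepsilon v\cdot Dg+\Big[\tfrac12\langle g\rangle+\varepsilon^2H,\ g\Big]=0,\qquad g^2=I\quad\text{in }\Omega\times\mathbb S^2. \tag{1.1}
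$$
Here $\varepsilon\in(0,1]$ is the scaled mean free path, $Dg=\nabla_xg+[A,g]$, and $H(x)$ contains the energy and the pair potential.

#### 1.1.1. Setup and Assumptions

Let $J=\operatorname{diag}(I_{n_1},-I_{n_2})$. A solution is *causal* if it is bounded and $\operatorname{Re}(Jg)$ is uniformly positive definite. This condition selects the physical branch. By Appendix A, it is equivalent to
$$
g(x,v)=\mathfrak g\big(a(x,v),b(x,-v)\big),\qquad 
\mathfrak g(a,b):=2\begin{pmatrix}I\\ b\end{pmatrix}(I+ab)^{-1}\begin{pmatrix}I& a\end{pmatrix}-I, \tag{1.2}
$$
where the *amplitudes* $U=(a,b)\in X:=\mathbb C^{n_1\times n_2}\times\mathbb C^{n_2\times n_1}$ satisfy $\|U\|_\infty<1$.

Let $\nu$ be the inward normal. On $\partial\Omega$, put $\mu=v\cdot\nu$ and $v^*=v-2\mu\nu$. Split $\partial\Omega=\Gamma_T\sqcup\Gamma_R$ into two unions of components, either of which may be empty. Fix $r_0<1$ and $\kappa,M>0$.

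**(A1)** $H\in L^\infty(\Omega)$, $|H|\le M$ and $\operatorname{Re}(JH)\ge\kappa$. The components of $A\in C^2(\overline\Omega)$ are skew-Hermitian and commute with $J$.

**(A2)** $\Gamma_T$ is a transparent contact:
$$
U(y,v)=h(y,v)\quad\text{for }y\in\Gamma_T,\ \mu>0, \tag{1.3}
$$
where $h$ is $C^2$ up to $\mu=0$ and $|h|\le r_0$.

**(A3)** $\Gamma_R$ is a specular barrier with reflection probability $e^{-\varepsilon\tau(y,\mu)}$, backed by a reservoir $g_S=\mathfrak g(U_S)$:
$$
g(y,v)=e^{-\varepsilon\tau g_S/2}\,g(y,v^*)\,e^{\varepsilon\tau g_S/2}\quad\text{for }y\in\Gamma_R,\ \mu>0. \tag{1.4}
$$
Here $U_S\in C^2(\Gamma_R)$, $|U_S|\le r_0$, $0\le\tau\in C^2(\Gamma_R\times[0,1])$ and $\tau(y,0)=0$.

*Remark 1.1.* The basic example is $H=\begin{pmatrix}\omega&\Delta\\ \bar\Delta&-\omega\end{pmatrix}$ with $\operatorname{Re}\omega>0$. It covers positive Matsubara frequencies, and real energies with positive broadening. Taking $n_1=n_2=2$ allows exchange fields and spin–orbit gauge fields.

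For $n_1=n_2=1$, condition (1.4) multiplies $(a-a_S)/(1+b_Sa)$ by the reflection probability. This is Zaitsev's condition [25] in the form given by Eschrig [7]. The wall is insulating wherever $\tau=0$.

#### 1.1.2. Asymptotic Expansion

Near $\Gamma_T$, write $x=y+\varepsilon\eta\,\nu(y)$ with $y\in\Gamma_T$, and $\mu=v\cdot\nu(y)$. The boundary layer solves the nonlinear Milne problem
$$
\mu\,\partial_\eta g^M+\tfrac12\big[\langle g^M\rangle,g^M\big]=0\quad(\eta>0),\qquad\text{with amplitudes }h(y,v)\text{ at }\eta=0,\ \mu>0. \tag{1.5}
$$
Let $G^B(y)$ be its limit as $\eta\to\infty$. Put $g^B=g^M-G^B$ in a fixed tubular neighborhood of $\Gamma_T$, and $g^B=0$ elsewhere.

The interior solution $G(x)$ solves the Usadel problem
$$
\begin{cases}
\frac13D\cdot(G\,DG)=[H,G],\quad G^2=I&\text{in }\Omega,\\
G=G^B&\text{on }\Gamma_T,\\
G\,D_\nu G=\frac34\bar\tau\,[g_S,G]&\text{on }\Gamma_R,
\end{cases}
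\qquad \bar\tau(y):=\int_0^1\mu\,\tau(y,\mu)\,d\mu. \tag{1.6}
$$
The last line is the Kupriyanov–Lukichev condition.

#### 1.1.3. Main Result

**Theorem 1.1 (Prescribed Potential).** *Assume (A1)–(A3).*

1. *Problem (1.1), (1.3), (1.4) has a unique causal solution $g_\varepsilon$.*
2. *Problem (1.5) has a unique causal solution that converges exponentially to a limit independent of $v$.*
3. *For every $p\in(3,\infty)$, problem (1.6) has a unique causal solution $G\in W^{2,p}(\Omega)$.*
4. *For every $\gamma\in(0,1)$ there are $C,c>0$ such that*
$$
\big|g_\varepsilon-G-g^B\big|\le C\Big(\varepsilon^\gamma+e^{-c\eta}\frac{\varepsilon}{\varepsilon+|\mu|}\Big),\qquad |g^B|\le Ce^{-c\eta}, \tag{1.7}
$$
*where the terms containing $\eta$ occur only near $\Gamma_T$.*

*The constants, and the bound on $\|G\|_{W^{2,p}}$, depend on $H$ only through $\kappa$ and $M$.*

*Remark 1.2.* If $\Gamma_T=\emptyset$, the convergence is uniform on $\Omega\times\mathbb S^2$. In general, (1.7) gives $\|g_\varepsilon-G\|_{L^2}=C_*\varepsilon^{1/2}+o(\varepsilon^{1/2})$, with $C_*>0$ unless $h$ is independent of $v$.

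### 1.2. Self-Consistent Problem

#### 1.2.1. Setup and Assumptions

Let $n_1=n_2=1$. Fix frequencies $0<\omega_0<\dots<\omega_N$, a real coupling $\lambda\in L^\infty(\Omega)$, and boundary data satisfying (A2)–(A3) for each frequency. For $\Delta\in L^\infty(\Omega;\mathbb C)$, let $g_{\varepsilon,k}$ and $G_k$ be the solutions corresponding to $H=\begin{pmatrix}\omega_k&\Delta\\ \bar\Delta&-\omega_k\end{pmatrix}$. Define
$$
\Lambda_\varepsilon(\Delta)=\lambda\sum_k\langle g_{\varepsilon,k}\rangle_{12},\qquad
\Lambda_0(\Delta)=\lambda\sum_k(G_k)_{12},\qquad
\Delta^B_\varepsilon=\lambda\sum_k\langle g^B_k\rangle_{12}.
$$
The gap equations, with a frequency cutoff, are $\Delta=\Lambda_\varepsilon(\Delta)$ and $\Delta=\Lambda_0(\Delta)$. The layer $\Delta_\varepsilon^B$ does not depend on $\Delta$.

#### 1.2.2. Main Result

**Theorem 1.2 (Self-Consistent Problem).** *Let $\gamma\in(0,1)$.*

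1. *If solutions $\Delta_\varepsilon=\Lambda_\varepsilon(\Delta_\varepsilon)$ are bounded in $L^\infty$ as $\varepsilon\to0$, then a subsequence of $\Delta_\varepsilon-\Delta^B_\varepsilon$ converges in $L^\infty$ to a solution of $\Delta=\Lambda_0(\Delta)$.*
2. *Suppose $\Delta=\Lambda_0(\Delta)$ and $I-\Lambda_0'(\Delta)$ is invertible on the real Banach space $L^\infty(\Omega;\mathbb C)$. Then there is $\delta>0$ such that, for small $\varepsilon$, exactly one solution $\Delta_\varepsilon=\Lambda_\varepsilon(\Delta_\varepsilon)$ satisfies $\|\Delta_\varepsilon-\Delta_\varepsilon^B-\Delta\|_\infty\le\delta$. This distance is $O(\varepsilon^\gamma)$.*

*Remark 1.3.* The vector potential and the reservoirs are prescribed throughout. We do not treat barriers whose transparency is of order one but less than one.

## 2. Background and Methodology

### 2.1. Literature Review

Equation (1.1) is due to Eilenberger [6] and Larkin–Ovchinnikov [17], and its dirty limit to Usadel [23]. See [2] for a review and [8] for recent numerical work. A similar matrix transport equation describes classical waves in disordered media [11].

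Kupriyanov–Lukichev [15] obtained the boundary condition in (1.6). Lambert–Raimondi–Sweeney–Volkov [16] analyzed the layer behind it and found that it holds only to leading order in the transparency. Other interface conditions are proposed by Nazarov [19] and Kokkeler–Tanaka–Bergeret [14]. These derivations are formal. We know of no earlier convergence proof, and no well-posedness theorem for (1.1) or (1.5) in this generality. The rigorous derivations of Ginzburg–Landau theory in [9, 10] concern a different limit, near the critical temperature.

At the normal state, (1.1) linearizes to the neutron transport equation. Its diffusion limit goes back to Bensoussan–Lions–Papanicolaou [3] and Bardos–Santos–Sentis [1]. Wu–Guo [24] showed that the flat boundary layer is not uniformly accurate near grazing directions. Guo–Wu [12] and Ouyang–Wu [20] treated non-convex domains by cutting the layer off at $|\mu|\sim\varepsilon$. We use their cutoff.

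The amplitudes (1.2) come from [18, 21, 7]. Helton–Rashid Far–Speicher [13] used the Earle–Hamilton theorem to solve the matrix Dyson equation, and our fixed point argument follows that idea. Lemma 3.2 is a kinetic counterpart of the convexity arguments for harmonic maps, as in [22].

### 2.2. Difficulty

The limit (1.6) is a harmonic map system with a complex target, and it has no evident coercive energy. Its nonlinearity is quadratic in the gradient. Moreover, the layer (1.5) is of order one, so a perturbative remainder estimate would require the linear stability of an unknown large profile. Finally, the tangential derivatives of the layer are singular at $\mu=0$.

### 2.3. Methodology

**Stability.** We show that $\exp(K|a|^2)$ is a subsolution of the *linear* transport equation. Linear barriers therefore keep the amplitudes in the unit ball, even when a source is added. The solution depends holomorphically on the source, so the Schwarz lemma turns this bound into a Lipschitz estimate that is uniform in $\varepsilon$.

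**Large data.** Exponential decay for (1.5) and Hölder continuity for (1.6) are first proved for small data. The two-constants theorem extends them to all data.

**Grazing set.** The cutoff leaves a residual of order one on a set of directions of measure $O(\varepsilon)$. We integrate it once along trajectories. It then enters only through a velocity average, which is small.

## 3. Problem with Prescribed Potential

### 3.1. Riccati Formulation

For a block matrix $Y$, set
$$
F(Y,a):=Y_{12}-Y_{11}a+aY_{22}-aY_{21}a,\qquad F(Y,U):=\big(F(Y,a),F(Y^\flat,b)\big),
$$
with $Y^\flat$ as in Appendix A. Define
$$
\begin{aligned}
Q(a;a',b')&:=F\big(\tfrac12\mathfrak g(a',b'),a\big)=(I+ab')(I+a'b')^{-1}(a'-a)\\
&\;=(a'-a)-(a'-a)\,b'(I+a'b')^{-1}(a'-a).
\end{aligned} \tag{3.1}
$$
For $V=(a',b')$, let $\mathcal Q[U;V]$ have components $\langle Q(a;a'(\cdot),b'(-\cdot))\rangle$ and $\langle Q(b;b'(\cdot),a'(-\cdot))\rangle$. Put $\mathcal Q[U]=\mathcal Q[U;U]$ and $Q_S(U)=F(\frac12g_S,U)$. Writing $A=\operatorname{diag}(A_1,A_2)$, set $Da=\nabla a+A_1a-aA_2$ and $Db=\nabla b+A_2b-bA_1$.

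By Appendix A, the kinetic problem is the case $S=0$ of
$$
\begin{cases}
\varepsilon v\cdot DU=\mathcal Q[U]+\varepsilon^2F(H,U)+S&\text{in }\Omega\times\mathbb S^2,\\
U=h&\text{on }\Gamma_T,\ \mu>0,\\
U(v)=\mathcal R_{\varepsilon\tau}\big(U(v^*)\big)&\text{on }\Gamma_R,\ \mu>0,
\end{cases} \tag{3.2}
$$
where $\mathcal R_s$ is the flow of $\dot U=Q_S(U)$.

Likewise, with $G=\mathfrak g(U^0)$, $U^0=(\alpha,\beta)$ and $N=\beta(I+\alpha\beta)^{-1}$, problem (1.6) becomes
$$
\tfrac13D\cdot D\alpha-\tfrac23\sum_jD_j\alpha\,N\,D_j\alpha+F(H,\alpha)=0,\qquad
U^0|_{\Gamma_T}=W_\infty,\qquad D_\nu U^0|_{\Gamma_R}=-\tfrac32\bar\tau\,Q_S(U^0), \tag{3.3}
$$
together with the symmetric equation for $\beta$. Here $W_\infty$ denotes the amplitudes of $G^B$. The two components obey equations of the same form, so we usually write only the first.

**Lemma 3.1.** *Let $\Sigma(s)$ be bounded and measurable, with $\operatorname{Re}(J\Sigma)\ge k(s)\ge0$. Then $\dot a=F(\Sigma,a)$ generates a forward flow $P_{s,t}$ of the open unit ball. For $|a_1|,|a_2|\le r<1$,*
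$$
|P_{s,t}a_1-P_{s,t}a_2|\le(1-r^2)^{-1}e^{-2\int_s^tk}\,|a_1-a_2|.
$$
*Consequently, if $|\tilde a|\le r$ and $\dot{\tilde a}=F(\Sigma,\tilde a)+R$, then*
$$
|\tilde a(t)-P_{s,t}a_1|\lesssim_r e^{-2\int_s^tk}|\tilde a(s)-a_1|+\int_s^te^{-2\int_{s'}^tk}|R(s')|\,ds'. \tag{3.4}
$$
*Jumps of $\tilde a$ count as point masses of $R$.*

*Proof.* Let $a_1(\cdot),a_2(\cdot)$ be solutions. Let a column $\xi$ and a row $\zeta$ solve
$$
\dot\xi=-(\Sigma_{22}-\Sigma_{21}a_2)\xi,\qquad \dot\zeta=\zeta(\Sigma_{11}+a_1\Sigma_{21}).
$$
Then the column $\psi=(-a_2\xi,\xi)$ and the row $\phi=(\zeta,\zeta a_1)$ satisfy $\dot\psi=-\Sigma\psi$ and $\dot\phi=\phi\Sigma$. Hence
$$
\tfrac d{ds}\big(|\xi|^2-|a_2\xi|^2\big)=2\operatorname{Re}\psi^*J\Sigma\psi\ge2k\big(|\xi|^2-|a_2\xi|^2\big),
$$
and similarly for $|\zeta|^2-|\zeta a_1|^2$. So the solutions stay in the open ball. Also $|\xi(t)|^2\ge(1-r^2)e^{2\int k}|\xi(s)|^2$, and the same holds for $\zeta$.

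Since $\phi\psi=\zeta(a_1-a_2)\xi$ is constant, the first estimate follows. Differentiating $P_{s',t}\tilde a(s')$ in $s'$ gives (3.4). ∎

**Lemma 3.2.** *Let $\rho=|a|\in(0,1)$, and let $\xi,\zeta$ be unit columns with $a\xi=\rho\zeta$ and $a^*\zeta=\rho\xi$. If $|a|,|a'|,|b'|\le r<1$ and $K=4/(1-r^2)$, then*
$$
2\rho\operatorname{Re}\zeta^*Q(a;a',b')\xi\le K^{-1}\big(e^{K(|a'|^2-\rho^2)}-1\big). \tag{3.5}
$$
*If $\operatorname{Re}(JY)\ge k$, then*
$$
\operatorname{Re}\zeta^*F(Y,a)\xi\le-2k\rho+2(1-\rho)|Y|. \tag{3.6}
$$

*Proof.* Put $z=(I+a'b')^{-1}(a'-a)\xi$. Then
$$
\zeta^*Q\xi=\zeta^*z+\rho\,\xi^*b'z,\qquad z+\rho\zeta=a'(\xi-b'z).
$$
Take any $\rho'\in[|a'|,r]$ and set $s=\rho'^2-\rho^2$. Expanding $|z+\rho\zeta|^2\le\rho'^2|\xi-b'z|^2$ gives
$$
2\rho\operatorname{Re}\zeta^*Q\xi\le s+2|s||z|-(1-r^2)|z|^2\le s+\frac{s^2}{1-r^2}=K^{-1}\Big(\big(1+\tfrac12Ks\big)^2-1\Big).
$$
If $K(|a'|^2-\rho^2)\ge-2$, take $\rho'=|a'|$ and use $(1+t/2)^2\le e^t$ for $t\ge-2$. Otherwise choose $\rho'$ with $Ks=-2$. This proves (3.5).

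For (3.6), set $\psi=(-\zeta,\xi)$ and use the identity
$$
\zeta^*F(Y,a)\xi=-\rho\,\psi^*JY\psi+(1-\rho)\big(\zeta^*Y_{12}\xi+\rho\,\xi^*Y_{21}\zeta\big).\qquad∎
$$

By (3.6), we may fix $\rho_0\in[r_0,1)$ such that, for $\rho\ge\rho_0$,
$$
\operatorname{Re}\zeta^*F(H,a)\xi\le-\kappa,\qquad\operatorname{Re}\zeta^*F(g_S,a)\xi\le0. \tag{3.7}
$$
Along a differentiable curve, $\frac d{ds}|a|^2=2\rho\operatorname{Re}\zeta^*\dot a\xi$ almost everywhere. The gauge field contributes nothing to this derivative.

### 3.2. $L^\infty$ Estimate

We consider (3.2) in $\Omega$, and also in the *slab* $0<x_1<2L$, $L\ge1$. In the slab, $\varepsilon=1$, $A=H=0$, both faces are transparent, and all functions depend only on $(x_1,v)$. In this subsection $h$ need only be measurable.

For $\bullet\in\{T,R\}$, let $d_\bullet$ be a $C^2$ truncation of the distance to $\Gamma_\bullet$. It equals the distance near $\Gamma_\bullet$, is positive elsewhere, is constant outside a thin tubular neighborhood, and satisfies $|\nabla d_\bullet|\le1$. Put $\eta_\bullet=d_\bullet/\varepsilon$ and $\mu_\bullet=v\cdot\nabla d_\bullet$. Terms belonging to an empty $\Gamma_\bullet$ are omitted. For any fixed $c\in(0,\frac12]$, define
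$$
w=\varepsilon^2+e^{-c\eta_T}+\varepsilon e^{-c\eta_R},\quad \ell=1\quad\text{in }\Omega;\qquad w=1,\quad\ell=L^2\quad\text{in the slab}.
$$
Let $\mathcal L=\varepsilon v\cdot\nabla_x+1-\langle\cdot\rangle$.

**Lemma 3.3.** *In the slab, there is $\Phi$ with $|\Phi|\lesssim\ell$ and $\mathcal L\Phi=w$. In $\Omega$, for small $\varepsilon$, there is $\Phi$ with $|\Phi|\lesssim1$, $\mathcal L\Phi\ge w-C\varepsilon^2$, and $\Phi(v)\ge\Phi(v^*)$ on $\Gamma_R$ for $\mu>0$.*

*Proof.* In the slab, take $\Phi=\frac32(-x_1^2+2v_1x_1-2v_1^2)$.

In $\Omega$, put $\Phi_\bullet=-e^{-c\eta_\bullet}/(1-c\mu_\bullet)$. Then
$$
\mathcal L\Phi_\bullet=e^{-c\eta_\bullet}\Big(\big\langle(1-c\mu_\bullet)^{-1}\big\rangle-1+O(\varepsilon)\Big)\ge\tfrac14c^2e^{-c\eta_\bullet}-C\varepsilon^2 .
$$
Also $\mathcal L(\varepsilon\mu_R-d_R)=O(\varepsilon^2)$. Take
$$
\Phi=4c^{-2}(\Phi_T+\varepsilon\Phi_R)+C_1(\varepsilon\mu_R-d_R).
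$$
On $\Gamma_R$ we have $\Phi(v)-\Phi(v^*)\ge(2C_1-C)\varepsilon\mu$, which is nonnegative for large $C_1$. ∎

Given $V$ with $\|V\|_\infty<1$, let $\mathcal TV$ solve (3.2) with $\mathcal Q[U]$ replaced by $\mathcal Q[U;V]$. Follow the backward billiard trajectory of speed $\varepsilon$, which reflects on $\Gamma_R$ and stops on $\Gamma_T$. Along it, the first component solves $\dot a=F(\Sigma,a)$ with
$$
\Sigma=\tfrac12\big\langle\mathfrak g(a'(\cdot),b'(-\cdot))\big\rangle+\varepsilon v\cdot A+\varepsilon^2H+\begin{pmatrix}0&S_1\\0&0\end{pmatrix}.
$$
If $\|V\|_\infty\le r<1$ and $S$ is small, then $\operatorname{Re}(J\Sigma)\ge k(r)>0$. Each reflection is a further Riccati flow covered by Lemma 3.1.

We start from $h$ if the trajectory reaches $\Gamma_T$. Otherwise we start from $0$ at time $-T$ and let $T\to\infty$. By Lemma 3.1, $\mathcal T$ is well defined, and its fixed points are exactly the causal solutions. It is holomorphic in $(V,S,h,U_S,H)$.

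**Proposition 3.4.** *Let $r<1$ with $\|h\|_\infty\le r$. In $\Omega$, assume also $r\ge\rho_0$.*

1. *For $S=0$, problem (3.2) has a unique causal solution $U$. It satisfies $\|U\|_\infty\le r$ and is holomorphic in $(h,U_S,H)$.*
2. *For $S=0$, the map $\mathcal T$ preserves $\{\|V\|_\infty\le r\}$.*
3. *If $\hat U$ solves (3.2) with source $S$ and $\|\hat U\|_\infty\le r$, then, for small $\varepsilon$ in the case of $\Omega$,*
$$
\|\hat U-U\|_\infty\le C_r\,\ell\,\|S/w\|_\infty. \tag{3.8}
$$

*Proof.* **Step 1: Invariant Region.** Choose $r<r_1<r_2<r_3<1$. Set $K=4/(1-r_3^2)$ and $E(\rho)=e^{K\rho^2}$. Put
$$
\Psi=E(r_2)+\delta_1\Phi/\ell,
$$
with $\delta_1$ so small that $E(r_1)\le\Psi\le E(r_3)$. Define $\varrho(x,v)$ by $E(\varrho)=\Psi$, and let $\mathcal U=\{V:\|V/\varrho\|_\infty<1\}$.

Suppose that $V\in\mathcal U$ and $|S|\le\delta w/\ell$. Let $a$ be a component of $\mathcal TV$, and put $Z=\Psi-E(|a|)$ along a trajectory. Where $r\le|a|\le r_3$, (3.5) and (3.7) give
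$$
\dot Z+Z\ge\mathcal L\Psi+\big\langle\Psi-E(|a'|)\big\rangle+2K|a|E(|a|)\big(\kappa\varepsilon^2-|S|\big)\ge\frac{\delta_1w}{2\ell}. \tag{3.9}
$$
Here we choose $\delta_1$ small, so that the $\kappa\varepsilon^2$ term absorbs the error in Lemma 3.3, and then $\delta$ small. Both $\varepsilon^2$ terms are absent in the slab. The choices are independent of $\varepsilon$ and $L$.

Where $|a|\le r$, and in particular initially, $Z\ge E(r_1)-E(r)$. At a reflection $\Psi$ does not decrease, and $|\mathcal R_sa|\le\max(|a|,\rho_0)$ by (3.7). Therefore
$$
Z\ge\min\Big(E(r_1)-E(r),\ \frac{\delta_1\inf w}{2\ell}\Big)>0 .
$$
So $\mathcal T$ maps $\mathcal U$ into a strictly smaller concentric ball.

**Step 2: Fixed Point.** By the Earle–Hamilton theorem, $\mathcal T$ has a unique fixed point $U[S]\in\mathcal U$, which is the limit of $\mathcal T^n0$. By Vitali's theorem, it is holomorphic in the source and the data.

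For $S=0$ in $\Omega$, Step 1 also works with $\Phi=0$ and $w=\varepsilon^2$, for every $\varepsilon\le1$. Letting $r_3\downarrow r$ gives the bound in (1). Taking $r$ close to $1$ gives uniqueness among all causal solutions. The computation (3.9) with $\Psi=E(r)$ gives (2).

**Step 3: Synthesis.** Put $s=\ell\|S/w\|_\infty$. If $s\ge\delta$, then (3.8) is trivial. Otherwise $\hat U\in\mathcal U$, so $\hat U=U[S]$. The map $z\mapsto U[zS]-U[0]$ is holomorphic and bounded by $2$ on $|z|<\delta/s$, and it vanishes at $0$. The Schwarz lemma at $z=1$ gives $\|\hat U-U\|_\infty\le2s/\delta$. ∎

### 3.3. Asymptotic Analysis

#### 3.3.1. Milne Problem

We first take $\nu=e_1$, so that $\mu=v_1$.

**Proposition 3.5.** *Let $\|h\|_\infty\le r<1$. The problem*
$$
\mu\partial_\eta W=\mathcal Q[W],\qquad W(0,v)=h(v)\ \text{ for }\mu>0,
$$
*has exactly one causal solution that converges exponentially to a constant $W_\infty\in X$. It satisfies $\|W\|_\infty\le\|h\|_\infty$. For some $c=c(r)>0$, the map*
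$$
h\mapsto\big(W_\infty,\ e^{c\eta}(W-W_\infty)\big)\in X\times L^\infty
$$
*is bounded and holomorphic on $\{\|h\|_\infty<r\}$. If $h$ is Lipschitz, then $|\nabla_vW|\lesssim e^{-c\eta}/|\mu|$.*

*Proof.* For an integer $L\ge1$, let $U_L[h]$ be the slab solution with data $h(v)$ at $x_1=0$ and $h(v^*)$ at $x_1=2L$. By uniqueness, it is invariant under $(x_1,v)\mapsto(2L-x_1,v^*)$. For $L\ge2$, let $\mathcal Sh$ be its trace on $\{x_1=1,\ \mu>0\}$. The restriction of $U_L[h]$ to $[1,2L-1]$ is then a translate of $U_{L-1}[\mathcal Sh]$.

**Step 1: Small Data.** Constants are solutions. By (3.1), the derivative of $\mathcal S$ at any constant is the corresponding operator $\mathcal S_0$ for the linear equation $\mu\partial_1u+u=\langle u\rangle$. This operator is positive, and $\mathcal S_01=1$.

Let $\bar f$ be the mean of $f$ over $\{\mu>\frac12\}$. For scalar data $f\ge0$, integration along characteristics gives $\langle u\rangle\ge\frac14e^{-2}\bar f$ on $[0,1]$. A second integration gives
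$$
\mathcal S_0f\ge\theta_0\bar f,\qquad\theta_0=\tfrac14e^{-2}(1-e^{-1}).
$$
Hence $\|\mathcal S_0f-\theta_0\bar f\|_\infty\le(1-\theta_0)\|f\|_\infty$, also for $X$-valued $f$.

Let $\operatorname{osc}h$ be the $L^\infty$ distance from $h$ to the constants. On $\{\|h\|_\infty\le\frac12\}$, Cauchy's estimates bound the first two derivatives of $U_L$ and $\mathcal S$ independently of $L$. Taylor expansion at the nearest constant gives
$$
\operatorname{osc}\mathcal Sh\le(1-\theta_0)\operatorname{osc}h+C(\operatorname{osc}h)^2\le(1-\tfrac12\theta_0)\operatorname{osc}h
$$
whenever $\|h\|_\infty\le\delta$, for an absolute $\delta>0$. Since $\|\mathcal Sh\|_\infty\le\|h\|_\infty$, we may iterate. The first derivative bound then yields
$$
\operatorname*{osc}_{[\eta,2L-\eta]\times\mathbb S^2}U_L[h]\le Ce^{-c\eta}\qquad(0\le\eta<L). \tag{3.10}
$$

**Step 2: Large Data.** Let $\|h\|_\infty\le r$. The difference of $U_L[zh]$ at two points of $[\eta,2L-\eta]\times\mathbb S^2$ is holomorphic and bounded by $2$ on $|z|<1/r$. It is $O(e^{-c\eta})$ on $|z|\le\delta$. The two-constants theorem at $z=1$ gives (3.10), with constants depending only on $r$.

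**Step 3: Passage to the Half-Line.** Let $V$ be any solution on $[0,L]$ with data $h$ and $\|V\|_\infty\le r'<1$. Let $\omega$ be its oscillation on $[L-1,L]\times\mathbb S^2$. On this interval, interpolate smoothly from $V$ to one of its values, and then extend symmetrically to $[0,2L]$. The result solves the slab problem with a source $O(\omega)$. By (3.8),
$$
\|V-U_L[h]\|_{L^\infty([0,L-1]\times\mathbb S^2)}\lesssim L^2\omega .
$$
Taking $V=U_{L+1}[h]$ shows that $U_L[h]$ converges locally uniformly to a solution $W$. Its decay follows from (3.10), and its holomorphy from Vitali's theorem. Taking for $V$ any exponentially convergent causal solution proves uniqueness.

**Step 4: Velocity Regularity.** The first component of $W$ solves $\mu\partial_\eta a=F(\Sigma(\eta),a)$. Here $\operatorname{Re}(J\Sigma)\ge k>0$ and $|F(\Sigma,a)|\lesssim e^{-c\eta}$, and we may assume $c\le k$.

For $\mu>0$ and $\tilde v$ near $v$, the function $a(\cdot,\tilde v)$ solves the equation for $v$ up to a source of size $|v-\tilde v|\mu^{-2}e^{-c\eta}$. By (3.4),
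$$
\frac{|a(\eta,v)-a(\eta,\tilde v)|}{|v-\tilde v|}\lesssim e^{-2k\eta/\mu}+\mu^{-2}\int_0^\eta e^{-2k(\eta-\eta')/\mu}e^{-c\eta'}d\eta'\lesssim\frac{e^{-c\eta}}{\mu}.
$$
For $\mu<0$, integrate from $\eta=+\infty$ instead. ∎

For $y\in\Gamma_T$, choose local $C^2$ rotations taking $e_1$ to $\nu(y)$, and apply Proposition 3.5 to the rotated data. By uniqueness, the solution $W(y,\eta,v)$ does not depend on this choice. The rotated data are $C^2$ in $y$ with values in $L^\infty$. Hence $W_\infty\in C^2(\Gamma_T)$, and $B_T:=W-W_\infty$ satisfies
$$
|B_T|+|\mu\partial_\eta B_T|+|\mu\nabla_yB_T|\lesssim e^{-c\eta}, \tag{3.11}
$$
where $\nabla_y$ is taken at fixed $v$.

#### 3.3.2. Interior Solution

Fix $p\in(3,\infty)$ and $\gamma=1-3/p$. Until Section 3.6, we assume that $U^0\in W^{2,p}(\Omega)$ solves (3.3) with $\|U^0\|_\infty<1$. Constants may depend on bounds for $\|U^0\|_{W^{2,p}}$ and $(1-\|U^0\|_\infty)^{-1}$. Write
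$$
\operatorname{Res}[U]:=\varepsilon v\cdot DU-\mathcal Q[U]-\varepsilon^2F(H,U).
$$

**Lemma 3.6.** *With $\eta=\operatorname{dist}(x,\partial\Omega)/\varepsilon$, there is $U^I$ such that*
$$
U^I=U^0-\varepsilon v\cdot DU^0+O(\varepsilon^{1+\gamma}),\qquad
|\operatorname{Res}[U^I]|\lesssim\varepsilon^{2+\gamma}+\varepsilon^{1+\gamma}e^{-\eta/2}, \tag{3.12}
$$
*and, on $\partial\Omega$,*
$$
U^I(v)-U^I(v^*)=-2\varepsilon\mu D_\nu U^0+O(\varepsilon^{1+\gamma}|\mu|). \tag{3.13}
$$

*Proof.* **Bulk Construction.** In $\Omega$, define
$$
f=(v\cdot D)^2\alpha-(v\cdot\nabla)^2\alpha-(v\cdot D\alpha)N(v\cdot D\alpha)-\tfrac13\sum_jD_j\alpha\,ND_j\alpha+F(H,\alpha).
$$
This function is bounded, and $f-\langle f\rangle$ is $C^\gamma$ in $x$. By (3.3), $\langle f\rangle=-\frac13\nabla^2\alpha$, where $\nabla^2$ is the Laplacian.

Extend $\alpha$ to a compactly supported element of $W^{2,p}(\mathbb R^3)\subset C^{1,\gamma}$, and put $f_0=-\frac13\nabla^2\alpha$. Let
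$$
T_\varepsilon\phi(x,v)=\int_0^\infty e^{-s}\phi(x-\varepsilon sv,v)\,ds .
$$
On functions of $x$, the operator $\langle T_\varepsilon\cdot\rangle$ has kernel $e^{-|z|/\varepsilon}/(4\pi\varepsilon|z|^2)$. Its symbol is $\mathsf k(\varepsilon\xi)$, where $\mathsf k(\xi)=|\xi|^{-1}\arctan|\xi|$.

The function $\mathsf n=\mathsf k/(1-\mathsf k)-3|\xi|^{-2}$ is a smooth symbol of order $-1$. Mikhlin's theorem, Sobolev embedding and scaling give $\|\mathsf n(-i\varepsilon\nabla)f_0\|_\infty\lesssim\varepsilon^{-3/p}$. Therefore
$$
q:=\alpha+\varepsilon^2\mathsf n(-i\varepsilon\nabla)f_0
\quad\text{satisfies}\quad q=\alpha+O(\varepsilon^{1+\gamma}),\qquad q-\langle T_\varepsilon q\rangle=\varepsilon^2\langle T_\varepsilon f_0\rangle .
$$
Set $u=T_\varepsilon(q+\varepsilon^2f\mathbf 1_\Omega)$. Then $u=\alpha-\varepsilon v\cdot\nabla\alpha+O(\varepsilon^{1+\gamma})$, and in $\Omega$
$$
\mathcal Lu=\varepsilon^2f+\varepsilon^2\big\langle T_\varepsilon(f_0\mathbf 1_{\Omega^c})\big\rangle-\varepsilon^2\big\langle T_\varepsilon\big((f-\langle f\rangle)\mathbf 1_\Omega\big)\big\rangle .
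$$
The second term is $O(\varepsilon^{1+\gamma}e^{-\eta/2})$ by Hölder's inequality. The third is $O(\varepsilon^{2+\gamma}+\varepsilon^2e^{-\eta})$, because $f-\langle f\rangle$ is $C^\gamma$ and has mean zero.

Put $a^I=u-\varepsilon v\cdot(D-\nabla)\alpha$. Up to the errors allowed in (3.12),
$$
\varepsilon v\cdot Da^I+a^I-\langle a^I\rangle
=\varepsilon^2\Big(F(H,\alpha)-(v\cdot D\alpha)N(v\cdot D\alpha)-\tfrac13\sum_jD_j\alpha\,ND_j\alpha\Big).
$$
Construct $b^I$ in the same way. Since $a^I(v')-a^I(v)=-\varepsilon(v'-v)\cdot D\alpha+O(\varepsilon^{1+\gamma})$, formula (3.1) gives (3.12).

**Boundary Adjustment.** Let $\alpha_\varepsilon$ be a mollification of $\alpha$ at scale $\varepsilon$, and put $u_0=\alpha_\varepsilon-\varepsilon v\cdot\nabla\alpha_\varepsilon$. Both $u_0-u$ and $\varepsilon v\cdot\nabla(u_0-u)$ are $O(\varepsilon^{1+\gamma})$. For the latter, use $\varepsilon v\cdot\nabla u=q+\varepsilon^2f-u$.

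Replace $u$ by $u_0$ on $\eta\le1$, interpolating smoothly on $1\le\eta\le2$. This preserves (3.12). On $\partial\Omega$ the new function is affine in $v$, which gives (3.13). ∎

#### 3.3.3. Boundary Layer at the Barrier

Put $j(y,\mu)=\tau(y,\mu)-3\bar\tau(y)\mu$ for $\mu\in[0,1]$. Then
$$
\int_0^1\mu j\,d\mu=0,\qquad |j|+|\nabla_yj|\lesssim\mu .
$$
The following Fourier calculation is essentially that of [16].

**Lemma 3.7.** *There is a scalar function $\psi(y,\eta,\mu)$ such that $\mu\partial_\eta\psi+\psi=\langle\psi\rangle$ for $\eta>0$,*
$$
\psi(y,0,\mu)-\psi(y,0,-\mu)=j(y,\mu)\quad(\mu>0),\qquad |\psi|+|\nabla_y\psi|+|\mu\partial_\mu\psi|\lesssim e^{-c\eta}.
$$

*Proof.* Let $s(\eta)=\frac12\int_0^1j\,e^{-|\eta|/\mu}d\mu$. Since $\int_0^1\mu j\,d\mu=0$,
$$
\hat s(\xi)=\int_0^1\frac{j\mu\,d\mu}{1+\mu^2\xi^2}=-\xi^2\int_0^1\frac{j\mu^3\,d\mu}{1+\mu^2\xi^2},\qquad
1-\mathsf k(\xi)=\xi^2\int_0^1\frac{\mu^2\,d\mu}{1+\mu^2\xi^2}.
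$$
So $\hat q:=\hat s/(1-\mathsf k)$ is even and holomorphic in a strip around $\mathbb R$. It is $O((1+|\xi|)^{-2})$ there, because $|j|\lesssim\mu$. Thus $q$ is even and continuous, and $|q|+|\nabla_yq|\lesssim e^{-c|\eta|}$. Take
$$
\psi=\int_0^\infty e^{-t}q(\eta-\mu t)\,dt+\mathbf 1_{\mu>0}\,j\,e^{-\eta/\mu}.
$$
Then $\mu\partial_\eta\psi+\psi=q=\langle\psi\rangle$, and the jump condition holds because $q$ is even. Applying $\mu\partial_\mu$ to the integral replaces $e^{-t}$ by $(t-1)e^{-t}$. The bounds follow. ∎

Define
$$
B_R(y,\eta,v)=\varepsilon\,\psi\big(y,\eta,v\cdot\nu(y)\big)\,Q_S(U^0(y)).
$$
It satisfies (3.11) with an extra factor $\varepsilon$ on the right.

#### 3.3.4. Matching Procedure

Let $\chi$ be smooth and even, with $0\le\chi\le1$, $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. With $y$ the nearest boundary point, set
$$
\tilde U=U^I+\sum_{\bullet\in\{T,R\}}(1-\chi)\big(d_\bullet/\sqrt\varepsilon\big)\,\chi(\mu_\bullet/\varepsilon)\,B_\bullet(y,\eta_\bullet,v). \tag{3.14}
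$$

### 3.4. Remainder Equation

Put $\sigma_T=1$, $\sigma_R=\varepsilon$ and $m_\bullet=\varepsilon/(\varepsilon+|\mu_\bullet|)$. Note that $m_\bullet\gtrsim\varepsilon$. Define
$$
\mathcal E=\varepsilon^{2+\gamma}+\sum_\bullet e^{-c\eta_\bullet}\big(\varepsilon^{1+\gamma}+\sigma_\bullet m_\bullet\big).
$$
Near the boundary $\langle m_\bullet\rangle\lesssim\varepsilon|\log\varepsilon|$. Hence
$$
\langle\mathcal E\rangle\lesssim\varepsilon^\gamma w . \tag{3.15}
$$

**Lemma 3.8.** *For small $\varepsilon$, we have $\|\tilde U\|_\infty\le r$ for a fixed $r<1$, and $|\operatorname{Res}[\tilde U]|\lesssim\mathcal E$. For $\mu>0$,*
$$
|\tilde U-h|\lesssim m_T\ \text{ on }\Gamma_T,\qquad
\big|\tilde U(v)-\mathcal R_{\varepsilon\tau}\tilde U(v^*)\big|\lesssim\varepsilon\mu\,(\varepsilon^\gamma+m_R)\ \text{ on }\Gamma_R. \tag{3.16}
$$

*Proof.* Work near one part of the boundary. Drop its index, and write $U_b=U^0(y)$ and $\chi=\chi(\mu/\varepsilon)$.

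The cutoff in $d$ produces only errors smaller than every power of $\varepsilon$. On its support, $|U^I-U_b|\lesssim\varepsilon(1+\eta)\lesssim\sqrt\varepsilon$. Near $\Gamma_T$, the function $\tilde U$ is therefore within $O(\sqrt\varepsilon)$ of a convex combination of $W$ and $W_\infty$. Elsewhere it is within $O(\varepsilon)$ of $U^0$. This gives the first claim.

**Source Terms.** The function $\varepsilon v\cdot\nabla\chi$ is bounded and supported in $|\mu|\le2\varepsilon$. On the support of $\chi$, (3.11) gives $\varepsilon|\nabla_yB|\lesssim\sigma e^{-c\eta}m$. Thus
$$
\varepsilon v\cdot D(\chi B)=\mu\partial_\eta B+O(\sigma e^{-c\eta}m).
$$
The map $\mathcal Q$ has bounded second derivatives on balls of radius less than $1$ in $L^\infty_v$, and $\mathcal Q[U_b]=0$. Hence
$$
\begin{aligned}
\mathcal Q[U^I+\chi B]-\mathcal Q[U^I]&=\mathcal Q[U_b+\chi B]+O\big(\sigma e^{-c\eta}\varepsilon(1+\eta)\big)\\
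&=\mathcal Q[U_b+B]+O\big(\sigma e^{-c\eta}m(1+\eta)\big).
\end{aligned}
$$
In the last step we used that $\{\chi\ne1\}$ has measure $O(\varepsilon)$.

Near $\Gamma_T$ we have $\mathcal Q[U_b+B]=\mu\partial_\eta B$. Near $\Gamma_R$ the same holds up to $O(\varepsilon^2e^{-c\eta})$, by (3.1) and Lemma 3.7. The layer changes $\varepsilon^2F(H,\cdot)$ by $O(\varepsilon^2\sigma e^{-c\eta})$. Combining these bounds with (3.12), and decreasing $c$, proves the residual estimate.

**Boundary Terms.** On $\Gamma_T$,
$$
\tilde U-h=U^I-U_b-(1-\chi)B=O(m).
$$
On $\Gamma_R$, write $Q_S=Q_S(U_b)$. Since $\tau\lesssim\mu$ and $\tilde U=U_b+O(\varepsilon)$,
$$
\mathcal R_{\varepsilon\tau}\tilde U(v^*)=\tilde U(v^*)+\varepsilon\tau Q_S+O(\varepsilon^2\mu).
$$
On the other hand, (3.13), the boundary condition in (3.3) and Lemma 3.7 give
$$
\tilde U(v)-\tilde U(v^*)=\varepsilon\big(3\bar\tau\mu+\chi j\big)Q_S+O(\varepsilon^{1+\gamma}\mu)
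=\varepsilon\tau Q_S-\varepsilon(1-\chi)jQ_S+O(\varepsilon^{1+\gamma}\mu).
$$
Since $|(1-\chi)j|\lesssim\mu m$, (3.16) follows. ∎

### 3.5. Remainder Estimate

**Proposition 3.9.** *Let $U_\varepsilon$ be the causal solution of (3.2) with $S=0$. Then*
$$
|U_\varepsilon-U^0-B_T|\lesssim\varepsilon^\gamma+e^{-c\eta_T}m_T, \tag{3.17}
$$
*where $B_T$ is set to zero away from $\Gamma_T$. In particular, (3.3) has at most one causal solution in $W^{2,p}$, and it satisfies $\|U^0\|_\infty\le\rho_0$.*

*Proof.* We may assume that $\varepsilon$ is small. Let $\hat U=\mathcal T\tilde U$, computed with zero source. It satisfies the boundary conditions exactly. By Proposition 3.4(2), $\|\hat U\|_\infty\le r$ for a fixed $r<1$.

**Step 1: Integration along Trajectories.** Parametrize the backward trajectory from $(x,v)$ by $s\ge0$. Then $\eta_\bullet(s)\ge\eta_\bullet(0)-s$. Between reflections, $\mu_\bullet$ changes at rate $O(\varepsilon)$, and reflections preserve $|\mu_\bullet|$. Therefore
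$$
m_\bullet(s)\lesssim(1+s)\,m_\bullet(0),\qquad \mathcal E(s)\lesssim(1+s)e^{cs}\,\mathcal E(0).
$$
Let $s_i$ be the reflection times, and $\mu_i>0$ the corresponding normal velocities. At each $s_i$, the function $\mu_R$ jumps by $2\mu_i$, always in the same direction. Since $|\mu_R|\le1$, it follows that
$$
\sum_{s_i\in[n,n+1]}\mu_i\lesssim1\qquad\text{for every }n\ge0 .
$$
Moreover $s_i\ge\eta_R(0)$, and the exit time $s_T$ through $\Gamma_T$ is at least $\eta_T(0)$.

Apply (3.4) with $\operatorname{Re}(J\Sigma)\ge k>0$, and take $c\le k/2$. Lemma 3.8 gives
$$
|\hat U-\tilde U|\lesssim\int_0^{s_T}e^{-2ks}\mathcal E(s)\,ds+e^{-2ks_T}m_T(s_T)+\sum_ie^{-2ks_i}\varepsilon\mu_i\big(\varepsilon^\gamma+m_R(s_i)\big)\lesssim\mathcal E(x,v).
$$
The middle term is absent when $s_T=\infty$.

**Step 2: Synthesis.** The function $\hat U$ solves (3.2) with source $S=\mathcal Q[\hat U;\tilde U]-\mathcal Q[\hat U;\hat U]$. By Step 1 and (3.15),
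$$
|S|\lesssim\big\langle|\hat U-\tilde U|\big\rangle\lesssim\varepsilon^\gamma w .
$$
Now (3.8) gives $\|U_\varepsilon-\hat U\|_\infty\lesssim\varepsilon^\gamma$. Together with (3.12) and (3.14), this proves (3.17).

Thus $U_\varepsilon\to U^0$ in the interior. The last two claims follow from Proposition 3.4(1). ∎

### 3.6. Solvability of the Usadel Problem

**Proposition 3.10.** *Problem (3.3) has a causal solution in $W^{2,p}(\Omega)$. Its norm is bounded uniformly over all $H$ satisfying (A1).*

*Proof.* For $z\in\mathbb C$, let $H_z$ be $H$ with its off-diagonal blocks multiplied by $z$. For $z\in[0,1]$, we have $\operatorname{Re}(JH_z)\ge\kappa$ by convexity.

Consider the kinetic problem with potential $H_z$, reservoir $zU_S$, and isotropic in-flow data $zW_\infty(y)$. On a fixed connected complex neighborhood $\mathcal O$ of $[0,1]$, it satisfies (A1)–(A3) with uniform constants. Its solution $U^z_\varepsilon$ is therefore holomorphic in $z\in\mathcal O$ and bounded by some $r_*<1$. Its Milne layer vanishes.

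Denote the corresponding problem (3.3) by $(\mathrm P_z)$. By Proposition 3.9, every causal $W^{2,p}$ solution $U^z$ of $(\mathrm P_z)$ satisfies
$$
\|\langle U^z_\varepsilon\rangle-U^z\|_\infty\lesssim\varepsilon^\gamma,\qquad\|U^z\|_\infty\le r_*. \tag{3.18}
$$
The constant in the first bound depends on $\|U^z\|_{W^{2,p}}$.

**Step 1: Small Data.** Zero solves $(\mathrm P_0)$. The linearization there is
$$
\alpha\mapsto\tfrac13D\cdot D\alpha-H_{11}\alpha+\alpha H_{22},
$$
with a Dirichlet condition on $\Gamma_T$ and $D_\nu\alpha=\frac32\bar\tau\alpha$ on $\Gamma_R$. The associated form is coercive, since $\operatorname{Re}H_{11}\ge\kappa$, $-\operatorname{Re}H_{22}\ge\kappa$ and $\bar\tau\ge0$.

By Lax–Milgram and the $L^p$ elliptic estimates, the linearized problem is invertible on $W^{2,p}$, uniformly in $H$. The implicit function theorem gives uniformly bounded solutions $U^z$ for complex $|z|\le\delta$.

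**Step 2: Hölder Estimate.** For $|z|\le\delta$, Step 1 and (3.18) give
$$
\operatorname*{ess\,sup}_{|x-x'|\le t}\big|\langle U_\varepsilon^z\rangle(x)-\langle U_\varepsilon^z\rangle(x')\big|\le C(t+\varepsilon^\gamma).
$$
The left side is the norm of a holomorphic function of $z\in\mathcal O$ that is bounded by $2$. By the two-constants theorem, it is at most $C(t+\varepsilon^\gamma)^\theta$ for all $z\in[0,1]$, with a uniform $\theta>0$.

Let $\varepsilon\to0$ and use (3.18). Every causal $W^{2,p}$ solution of $(\mathrm P_z)$, $z\in[0,1]$, then obeys the same $C^\theta$ bound.

**Step 3: Synthesis.** Let $U$ be such a solution. Extend it to $\mathbb R^3$, and let $U_t$ be its mollification at scale $t$. Applying the Gagliardo–Nirenberg inequality to $U-U_t$ gives
$$
\|\nabla U\|_{L^{2p}}^2\le Ct^\theta\|U\|_{W^{2,p}}+C_t .
$$
The elliptic estimate for (3.3) gives $\|U\|_{W^{2,p}}\lesssim1+\|\nabla U\|^2_{L^{2p}}$. Choosing $t$ small yields a uniform $W^{2,p}$ bound.

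Write $(\mathrm P_z)$ as $U=\mathcal K(z,U)$ by inverting $\nabla^2-1$, with a Dirichlet condition on $\Gamma_T$ and a Neumann condition on $\Gamma_R$. The remaining interior terms involve only $U$ and $\nabla U$, and the remaining boundary terms involve only $U$. Hence $\mathcal K$ is a compact homotopy on the closure of
$$
\Big\{U\in C^1(\overline\Omega):\ \|U\|_\infty<\tfrac12(1+r_*),\ \|U\|_{C^1}<C_2\Big\}.
$$
For large $C_2$, it has no fixed point on the boundary of this set. At $z=0$, zero is the only fixed point by Proposition 3.9, and it is nondegenerate by Step 1. The Leray–Schauder degree is therefore $\pm1$, and $(\mathrm P_1)$ has a solution. ∎

*Proof of Theorem 1.1.* Part (1) is Proposition 3.4, and part (2) is Proposition 3.5. Part (3) follows from Propositions 3.9 and 3.10.

For (4), choose $p$ with $\gamma=1-3/p$, and apply the smooth map (1.2) to (3.17). It remains to replace $U^0(x)$ by $U^0(y)$ in the layer term. The resulting error is
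$$
O\big(e^{-c\eta}\,|U^0(x)-U^0(y)|\big)=O(\varepsilon).
$$
This proves (1.7). ∎

## 4. Self-Consistent Problem

*Proof of Theorem 1.2.* **Step 1: Complexification.** Replace $(\Delta,\bar\Delta)$ by an independent pair $(\Delta_1,\Delta_2)$ in
$$
\mathcal D=\big\{\|\Delta_1\|_\infty<M_1,\ \|\Delta_2\|_\infty<M_1,\ \|\Delta_1-\bar\Delta_2\|_\infty<\omega_0\big\},
$$
where $M_1$ is arbitrary. On $\mathcal D$, (A1) holds with $\kappa=\omega_0/2$. Averaging (1.7) in $v$ gives
$$
\Lambda_\varepsilon=\Lambda_0+\Delta_\varepsilon^B+O(\varepsilon^\gamma)\quad\text{in }L^\infty,\ \text{uniformly on }\mathcal D .
$$
Adding $(\Delta_\varepsilon^B,\overline{\Delta_\varepsilon^B})$ to $(\Delta_1,\Delta_2)$ preserves the lower bound in (A1). It introduces a source $O(\varepsilon^2e^{-c\eta_T})=O(\varepsilon^2w)$ in (3.2). By (3.8), this changes $\Lambda_\varepsilon$ by $O(\varepsilon^2)$. Hence
$$
E_\varepsilon(\Delta_1,\Delta_2):=\Lambda_\varepsilon\big(\Delta_1+\Delta_\varepsilon^B,\ \Delta_2+\overline{\Delta_\varepsilon^B}\big)-\Delta_\varepsilon^B-\Lambda_0(\Delta_1,\Delta_2)=O(\varepsilon^\gamma).
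$$
The map $\Lambda_0$ is a uniform limit of holomorphic maps, so it is holomorphic, and so is $E_\varepsilon$. By Cauchy's estimates, $E_\varepsilon'=O(\varepsilon^\gamma)$ on bounded subsets of the real subspace $\Delta_2=\bar\Delta_1$.

**Step 2: Synthesis.** For $\delta_\varepsilon=\Delta_\varepsilon-\Delta_\varepsilon^B$, the kinetic gap equation reads
$$
\delta_\varepsilon=\Lambda_0(\delta_\varepsilon)+E_\varepsilon(\delta_\varepsilon). \tag{4.1}
$$
By the uniform $W^{2,p}$ bound, $\Lambda_0$ maps bounded sets to precompact subsets of $L^\infty$. It is also continuous, so (4.1) proves (1).

For (2), write $\delta_\varepsilon=\Delta+e$. Then (4.1) becomes
$$
e=\big(I-\Lambda_0'(\Delta)\big)^{-1}\Big(\Lambda_0(\Delta+e)-\Lambda_0(\Delta)-\Lambda_0'(\Delta)e+E_\varepsilon(\Delta+e)\Big).
$$
For small $\varepsilon$, the right side is a contraction of a fixed small ball. Its value at $e=0$ is $O(\varepsilon^\gamma)$, so its unique fixed point is $O(\varepsilon^\gamma)$. ∎

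## Appendix A. Riccati Parametrization

The matrix $g=\mathfrak g(a,b)$ has $+1$ eigenspace $\{(\xi,b\xi)\}$ and $-1$ eigenspace $\{(-a\xi,\xi)\}$. For $\psi=(\xi_1,b\xi_1)+(-a\xi_2,\xi_2)$,
$$
\operatorname{Re}\psi^*Jg\psi=|\xi_1|^2-|b\xi_1|^2+|\xi_2|^2-|a\xi_2|^2 .
$$
Thus $|a|,|b|\le r<1$ implies $\operatorname{Re}(Jg)\ge c(r)>0$. Conversely, if $g^2=I$ and $\operatorname{Re}(Jg)\ge c>0$, then $J$ is uniformly positive on the $+1$ eigenspace and uniformly negative on the $-1$ eigenspace. Counting dimensions shows that both are graphs of uniformly strict contractions. This proves (1.2).

Put $\mathsf L=(I\ \ a)$ and $\mathsf R=\binom{-a}{I}$. Then $F(Y,a)=\mathsf LY\mathsf R$, $\mathsf Lg=\mathsf L$ and $g\mathsf R=-\mathsf R$. These relations and their derivatives give
$$
F([Y,g],a)=-2F(Y,a),\qquad F(gY,a)=F(Y,a),
$$
$$
F(D_jg,a)=2D_ja,\qquad F(D_j^2g,a)=2D_j^2a-4D_ja\,b(I+ab)^{-1}D_ja .
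$$
Also, $g^2=I$ implies $D\cdot(gDg)=\frac12[g,D\cdot Dg]$.

Define
$$
Y^\flat=\begin{pmatrix}-Y_{22}&Y_{21}\\ Y_{12}&-Y_{11}\end{pmatrix}.
$$
This map exchanges $n_1$ and $n_2$, sends $\mathfrak g(a,b)$ to $\mathfrak g(b,a)$, preserves lower bounds on $\operatorname{Re}(JY)$, and satisfies $(YZ)^\flat=-Y^\flat Z^\flat$. It reverses the direction of transport in (1.1) and preserves the form of (1.6).

A matrix $Y$ anticommuting with $g$ vanishes if and only if $F(Y,a)=0$ and $F(Y^\flat,b)=0$. Every term of the differential equations and of the flux condition in (1.1) and (1.6) anticommutes with the unknown. Applying $F$ therefore gives the equivalent systems (3.2) and (3.3). Finally, (1.4) is the time-$\varepsilon\tau$ flow of $\dot g+[\frac12g_S,g]=0$, which is $\mathcal R_{\varepsilon\tau}$ in the amplitudes.

## Appendix B. Norms, Constants and Standard Tools

We write $|\cdot|$ for the operator norm, and $|(a,b)|=\max(|a|,|b|)$. For a matrix, $\operatorname{Re}Y=\frac12(Y+Y^*)$. The notation $\lesssim$ hides constants independent of $\varepsilon$ and $L$. The decay constant $c>0$ may decrease from line to line. Kinetic solutions are bounded functions that are absolutely continuous along almost every chord, and equations hold almost everywhere.

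We use the following standard results.

1. **Earle–Hamilton [5].** A holomorphic map from the open unit ball of a complex Banach space into a strictly smaller concentric ball has a unique fixed point. This point attracts every orbit.
2. **Vitali.** A bounded, pointwise convergent sequence of holomorphic maps between open subsets of Banach spaces has a holomorphic limit.
3. **Two constants.** Let $f$ be Banach-valued, holomorphic and bounded by $2$ on a plane domain. If $\|f\|\le\delta\le2$ on a fixed disc, then $\|f\|\le2\delta^\theta$ on a given compact subset. The exponent $\theta>0$ depends only on these three sets.
4. **Billiards [4, Chapter 6].** The billiard flow preserves Lebesgue measure. Almost every trajectory has only transversal reflections, and finitely many in each bounded time interval.

We also use the $W^{2,p}$ estimates for the Dirichlet and Neumann problems on disjoint boundary components, and the Leray–Schauder degree.
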